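\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{proptwo}{Proposition 2}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\md}{mod}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On lifting tilting modules to cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem that Ext-orthogonal modules
of projective dimension at most one over a cluster-tilted algebra
remain Ext-orthogonal in the cluster category, so that tilting modules
lift to tilting objects. One exact sequence shows that the Yoneda
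product of the two extension spaces is zero, while Serre duality says
that this product is nondegenerate. We also give a short proof of the
version of Fu and Liu for $2$-Calabi-Yau categories.
\end{abstract}

\maketitle

The cluster category $\C_H$ of a finite dimensional hereditary algebra
$H$ was constructed in \cite{BMRRT06} to model the cluster algebras of
\cite{FZ02}. A tilting object $T$ of $\C_H$ determines a
\emph{cluster-tilted} algebra $A=\End_{\C_H}(T)^{op}$, whose module
category is the quotient of $\C_H$ by $\add T[1]$ \cite{BMR07}. Each
$A$-module $M$ therefore has a \emph{lift} $\wt M$ in $\C_H$, namely
its preimage with no nonzero summand in $\add T[1]$. Since the
quotient forgets morphisms, lifts can have extensions even when the
modules have none. Smith \cite[Theorem 1]{S08} proved that this cannot
happen in projective dimension at most one.

\begin{thmone}
Let $T$ be a tilting object of a cluster category $\C_H$, and put
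$A=\End_{\C_H}(T)^{op}$. Suppose that the $A$-modules $M$ and $N$ have
projective dimension at most one and satisfy
$\Ext^1_A(M,N)=0=\Ext^1_A(N,M)$. Then
$$\Ext^1_{\C_H}(\wt M,\wt N)=0=\Ext^1_{\C_H}(\wt N,\wt M).$$
Consequently, the lift of a tilting $A$-module is a tilting object of
$\C_H$.
\end{thmone}

The aim of this paper is to simplify the proof. To compare the
existing arguments, consider the following two assertions about
morphisms $\wt M\to\wt N[1]$.
\begin{enumerate}
\item[(I)] Every such morphism factors through $\add T[1]$.
\item[(II)] Those which factor through $\add T[1]$ are zero.
\end{enumerate}
Smith obtains (I) from the Auslander-Reiten formula and the
compatibility of the quotient functor with the Auslander-Reiten
translation. He then passes to the derived category of $H$ and treats
three cases. Fu and Liu \cite[(3.2)]{FL09} obtain (I) in the same way.
To prove (II), they use a minimal approximation to turn a triangle
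into a short exact sequence of modules, and lift a splitting of that
sequence.

The most economical earlier route that we know is that of Holm and
J{\o}rgensen. They identify $\Ext^1_A(M,N)$ with the space of
morphisms in (II), after showing that an approximation triangle of
$\wt M$ induces a projective resolution of $M$ \cite[(1.5)]{HJ10}.
They then deduce (I) by duality \cite[(3.2)]{HJ10}. Fu, Geng and Liu
\cite[(2.3), (2.5), (4.2)]{FGL19} argue similarly for $\tau$-rigid
modules, using minimal presentations. Adachi, Iyama and Reiten
\cite[Section 4]{AIR14} and Yang and Zhu \cite[(3.4)--(3.6)]{YZ19}
compute the same space of morphisms by means of the Auslander-Reiten
translation and a duality of Palu \cite[(3.3)]{P08}.

Our proof makes two savings. First, (II) needs no argument of its own.
The hypotheses are symmetric, so (I) holds for both orders of $M$ and
$N$. Every composite $\wt M\to\wt N[1]\to\wt M[2]$ then passes from
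$\add T[1]$ to $\add T[2]$, and so is zero. By Serre duality, this
already proves the theorem. Second, (I) can be read off from one exact
sequence if we lift a projective resolution of $N$ and take its cone,
instead of approximating $\wt N$. The whole proof thus uses a single
triangle. It needs no Auslander-Reiten theory in $\md A$, no minimal
approximations, and no description of the space in (II).

Both steps have precedents. Smith derives a contradiction from such a
composite in the special case where one lift is an $H$-module and the
other is a shifted projective, and the orthogonality that we use is
implicit in Palu's duality. The dualization of a long exact sequence
in our proof of (I) is the one found in \cite{HJ10, YZ19, FGL19}. Our
contribution is the observation that these two steps suffice.

The proof applies unchanged to a $2$-Calabi-Yau triangulated category
$\C$. There, an object $X$ is called \emph{cluster-tilting} if
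$\add X=\{Y\in\C : \Ext^1_\C(X,Y)=0\}$, and counting summands does not
immediately give this property. We verify it directly, and so recover
the main result of \cite{FL09}.

\begin{proptwo}
Let $T$ be a cluster-tilting object of a Hom-finite Krull-Schmidt
$2$-Calabi-Yau triangulated category $\C$, and put
$A=\End_\C(T)^{op}$. Then the lift of a tilting $A$-module is a
cluster-tilting object of $\C$.
\end{proptwo}

Section \ref{sec:prelim} fixes the notation and states the standard
facts that we use. Theorem 1 is proved in Section \ref{sec:proof}.
Proposition 2, which is not needed for Theorem 1, is proved in
Section \ref{sec:CY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over a field $k$ and write $D=\Hom_k(-,k)$. Algebras and
modules are finite dimensional, and $\md A$ is the category of
$A$-modules. The category $\add X$ consists of the direct summands of
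finite direct sums of copies of $X$, and $|X|$ is the number of
isomorphism classes of indecomposable summands of $X$. In a
triangulated category, $\Ext^1(X,Y)$ means $\Hom(X,Y[1])$, and $X$ is
\emph{rigid} if $\Ext^1(X,X)=0$.

\subsection{Cluster categories and duality}

Let $H$ be a hereditary algebra with $n$ simple modules. Its cluster
category is the orbit category $\C=\C_H=D^b(H)/\tau^{-1}[1]$. It is
triangulated \cite{K05}, Hom-finite and Krull-Schmidt
\cite[Section 1]{BMRRT06}. It is also \emph{$2$-Calabi-Yau} (see
\cite{K05} and \cite[(1.4)]{BMRRT06}): there are isomorphisms
\begin{equation}\label{eq:serre}
D\Hom_\C(X,Y)\cong\Hom_\C(Y,X[2]),
\end{equation}
natural in $X$ and $Y$. As in \cite{S08}, a \emph{tilting object} of
$\C$ is a basic rigid object $T$ with $|T|=n$.

\subsection{Cluster-tilted algebras and lifts}\label{sec:lifts}

Fix a tilting object $T$. Put $A=\End_\C(T)^{op}$ and
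$G=\Hom_\C(T,-):\C\to\md A$, where $A$ acts by precomposition. The
projective $A$-modules are, up to isomorphism, the $GT'$ with
$T'\in\add T$, and $G$ induces bijections
\begin{equation}\label{eq:yoneda}
\Hom_\C(T',X)\cong\Hom_A(GT',GX)\qquad(T'\in\add T,\ X\in\C).
\end{equation}
Indeed, this is clear for $T'=T$ and follows in general by additivity.
In particular, $A$ has $n$ simple modules. A \emph{tilting module} is a
basic $A$-module $S$ with $\pd_AS\leq 1$, $\Ext^1_A(S,S)=0$ and
$|S|=|A|$.

By \cite{BMR07}, the functor $G$ induces an equivalence
$\C/\add T[1]\to\md A$, the quotient being taken by the morphisms that
factor through $\add T[1]$. In the proof of Theorem 1, this serves
only to define lifts. The \emph{lift} of a module $M$ is an object
$\wt M$ with $G\wt M\cong M$ and with no nonzero summand in
$\add T[1]$. It is unique up to isomorphism: the endomorphisms of such
an object that factor through $\add T[1]$ lie in the radical, so a
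morphism between two such objects that is invertible in the quotient
is invertible in $\C$. Hence
\begin{equation}\label{eq:lift}
GY\cong M\quad\Longrightarrow\quad
Y\cong\wt M\oplus T'[1]\ \text{ for some }T'\in\add T.
\end{equation}
It also follows that lifting respects direct sums, and takes
nonisomorphic indecomposable modules to nonisomorphic indecomposable
objects.

\section{Proof of Theorem 1}\label{sec:proof}

We keep the notation of Section \ref{sec:lifts} and begin with
assertion (I).

\begin{lemma}\label{lem:factor}
If $\pd_AN\leq 1$ and $\Ext^1_A(N,M)=0$, then every morphism
$\wt M\to\wt N[1]$ factors through $\add T[1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:yoneda}, there is a morphism $d:T_1\to T_0$ in $\add T$
giving a projective resolution
$0\to GT_1\xrightarrow{Gd}GT_0\to N\to 0$. Complete it to a triangle
$$T_1\xrightarrow{\ d\ }T_0\longrightarrow C\longrightarrow T_1[1].$$
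Since $G(T_1[1])=0$, we have $GC\cong N$. By \eqref{eq:lift}, $\wt N$
is a summand of $C$, so it is enough to treat morphisms
$\wt M\to C[1]$.

By \eqref{eq:yoneda}, the cokernel of $\Hom_\C(d,\wt M)$ is
$\Ext^1_A(N,M)=0$. The dual of this map is therefore injective. By
\eqref{eq:serre}, that dual is $\Hom_\C(\wt M,d[2])$, the last map in
the exact sequence
$$\Hom_\C(\wt M,T_0[1])\to\Hom_\C(\wt M,C[1])\to
\Hom_\C(\wt M,T_1[2])\to\Hom_\C(\wt M,T_0[2]).$$
So the first map is surjective, as required.
\end{proof}

The theorem follows by using the lemma twice.

\begin{thmone}
Let $T$ be a tilting object of a cluster category $\C_H$, and put
$A=\End_{\C_H}(T)^{op}$. Suppose that the $A$-modules $M$ and $N$ have
projective dimension at most one and satisfy
$\Ext^1_A(M,N)=0=\Ext^1_A(N,M)$. Then
$$\Ext^1_{\C_H}(\wt M,\wt N)=0=\Ext^1_{\C_H}(\wt N,\wt M).$$
Consequently, the lift of a tilting $A$-module is a tilting object of
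$\C_H$.
\end{thmone}

\begin{proof}
Let $f:\wt M\to\wt N[1]$. For any $g:\wt N[1]\to\wt M[2]$, Lemma
\ref{lem:factor} applies both to $f$ and to $g[-1]$. Thus $gf$ is a
composite
$$\wt M\longrightarrow T'[1]\longrightarrow\wt N[1]\longrightarrow
T''[2]\longrightarrow\wt M[2]$$
with $T',T''\in\add T$. As $T$ is rigid, $\Hom_\C(T'[1],T''[2])=0$,
and so $gf=0$. In other words, the map $\Hom_\C(f,\wt M[2])$ is zero.
By \eqref{eq:serre}, it is dual to $\Hom_\C(\wt M,f)$, which sends the
identity of $\wt M$ to $f$. Hence $f=0$. This proves
$\Ext^1_\C(\wt M,\wt N)=0$, and the other equality follows by
symmetry.

If $S$ is a tilting module, the case $M=N=S$ shows that $\wt S$ is
rigid. It is also basic with $|\wt S|=|S|=n$, so it is a tilting
object.
\end{proof}

\begin{remark}
The hypothesis $\pd_AN\leq 1$ enters only in identifying the cokernel
of $\Hom_\C(d,\wt M)$ with $\Ext^1_A(N,M)$. The theorem fails without
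it, see \cite[Example 2.3]{S08}.
\end{remark}

\section{Lifting in $2$-Calabi-Yau categories}\label{sec:CY}

Now let $\C$ be any Hom-finite Krull-Schmidt triangulated category
satisfying \eqref{eq:serre}, and let $T$ be a cluster-tilting object.
Define $A$ and $G$ as before. Then $G$ again induces an equivalence
$\C/\add T[1]\to\md A$ \cite[Section 2.1]{KR07}. Hence
\eqref{eq:yoneda}, \eqref{eq:lift}, Lemma \ref{lem:factor} and the
first assertion of Theorem 1 hold with the same proofs.

We need one classical fact \cite{B81}: for every tilting $A$-module
$S$, there is an exact sequence $0\to A\to S_0\to S_1\to 0$ with
$S_0,S_1\in\add S$. We lift this sequence to a triangle, and use the
triangle to transfer the cluster-tilting property from $T$ to $\wt S$.
Transfers of this kind are familiar; compare \cite[(2.6)]{ZZ11}.

\begin{proptwo}
Let $T$ be a cluster-tilting object of a Hom-finite Krull-Schmidt
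$2$-Calabi-Yau triangulated category $\C$, and put
$A=\End_\C(T)^{op}$. Then the lift of a tilting $A$-module is a
cluster-tilting object of $\C$.
\end{proptwo}

\begin{proof}
Let $S$ be a tilting module. We already know that $X=\wt S$ is rigid.
Put $X_0=\wt{S_0}\in\add X$. By \eqref{eq:yoneda}, the monomorphism
$A\to S_0$ is of the form $Gu$ with $u:T\to X_0$. Form a triangle
$$T\xrightarrow{\ u\ }X_0\longrightarrow X_1\xrightarrow{\ w\ }T[1].$$
Then $GX_1\cong S_1$, so $X_1\cong\wt{S_1}\oplus T'[1]$ with
$T'\in\add T$. Let $i:T'[1]\to X_1$ be the inclusion. Since
$u[1]\,wi=0$ and $Gu$ is injective, we have $wi=0$. The split
monomorphism $i$ therefore factors through $X_0$. As $X_0$ is a lift,
this forces $T'=0$. Thus $X_1\in\add X$.

Suppose that $\Hom_\C(X,Y[1])=0$. Then also $\Hom_\C(Y,X[1])=0$, by
\eqref{eq:serre}. A basis of $\Hom_\C(X,Y)$ defines a morphism $p$,
which we complete to a triangle
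$$X^{\oplus r}\xrightarrow{\ p\ }Y\xrightarrow{\ h\ }Z
\longrightarrow X^{\oplus r}[1].$$
Since $\Hom_\C(X,p)$ is surjective and $X$ is rigid, $\Hom_\C(X,Z)=0$.

Every morphism $T\to Y$ factors through $X_0$, because
$\Hom_\C(X_1[-1],Y)=0$, and is therefore annihilated by $h$. So
$Gh=0$, that is, $h$ factors through $\add T[1]$. In turn, every
morphism $T[1]\to Z$ factors through $X_0[1]$, because
$\Hom_\C(X_1,Z)=0$. Hence $h$ factors through $\add X[1]$, and
$\Hom_\C(Y,X[1])=0$ gives $h=0$. It follows that $p$ is a split
epimorphism, so $Y\in\add X$.
\end{proof}

\end{document}
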